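# An elementary proof of Batoréo's theorem on periodic points of surface symplectomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batoréo used Floer–Novikov homology to prove that a strongly non-degenerate symplectomorphism of a closed surface of genus $g\ge2$, isotopic to the identity and with irrational flux, has infinitely many periodic points if some fixed point has mean index $\Delta\ne0$. We give a short proof that uses no Floer theory, no Brouwer theory and no quoted twist theorem. It needs neither the flux condition nor non-degeneracy, and it shows that every integer $q>2/|\Delta|$ is a minimal period. We also recover the other theorems of her paper.

## 1. Introduction

Let $\Sigma$ be a closed connected surface of genus $g\ge2$ with an area form $\omega$. Let $\phi$ be an $\omega$-preserving diffeomorphism, joined to the identity by a smooth isotopy $(\phi_t)_{t\in[0,1]}$.

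If $y$ has minimal period $q$, following the isotopy $q$ times gives a loop. Its free homotopy class is the *class* $[y]$ of $y$, and $y$ is *contractible* if this class is trivial. A fixed point $x$ is *non-degenerate* if $1$ is not an eigenvalue of $D\phi(x)$. It is *elliptic* if the eigenvalues lie in $S^1\setminus\{1\}$.

For a contractible fixed point $x$, trivialise $T\Sigma$ symplectically over a disc spanning its loop. Then $D\phi_t(x)$ becomes a path $\Phi(t)$ in $SL_2(\mathbb R)$. Let $\eta$ be the continuous function with $\eta(0)=0$ and

$$
e^{i\eta(t)}=\begin{cases}
e^{i\nu}&\text{if $\Phi(t)$ is conjugate in $SL_2(\mathbb R)$ to the rotation by $\nu$,}\\
1&\text{if $\Phi(t)$ has positive eigenvalues,}\\
-1&\text{if $\Phi(t)$ has negative eigenvalues.}
\end{cases}\tag{1}
$$

The *mean index* of $x$ is $\Delta(x)=\eta(1)/\pi$.

**Theorem 1.**

**(a)** *If $x$ is a contractible fixed point with $\Delta(x)\ne0$, then $\phi$ has a contractible periodic point of minimal period $q$ for every integer $q>2/|\Delta(x)|$.*

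**(b)** *If $x$ is a fixed point and $D\phi(x)$ has no positive eigenvalue (for example, if $x$ is elliptic), then for every sufficiently large integer $q$ there is a point of minimal period $q$ in the class $[x]^q$.*

**(c)** *Suppose that all fixed points are non-degenerate. If there are more than $2g-2$ of them, then every sufficiently large integer is a minimal period. If one of them, $x$, is non-contractible, then the conclusion of (b) holds for $x$.*

### Previous work

Batoréo [B, Theorems 1.3–1.5] obtained infinitely many periodic points from a fixed point of non-zero mean index, from an elliptic fixed point, or from more than $2g-2$ fixed points. She treats non-contractible fixed points in a remark in her §4.1. She assumes that all iterates of $\phi$ are non-degenerate and that the flux is irrational in the sense of Theorem 2 below. Her proof uses Floer–Novikov homology and gives all large prime periods.

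Atallah, Batoréo and Ferreira [ABF1] removed the flux condition and allowed degenerate fixed points, using local Floer homology as well. They treat higher dimensions in [ABF2]. In [ABF1] they also sketch a topological proof of their counting result from two substantial theorems of Le Calvez [L1, L2].

The shortest related argument I know is in Cardona and Rechtman [CR], who credit Le Calvez for ideas. They lift to the Poincaré disc, blow up a fixed point with irrational rotation number, and compare it with the circle at infinity. The resulting annulus has infinite invariant area, so the classical Poincaré–Birkhoff theorem does not apply directly. On this route the difficulty lies in a topological generalisation of that theorem, such as those in [F] and [L2, §2.4].

### What is new

The contribution is a complete elementary proof. We use the same blown-up disc as [CR], but take *area* as the radial coordinate. The infinite area then becomes an advantage. The map lifts to a half-plane with Lebesgue measure, where a small upward translation is a globally defined area-preserving embedding. Birkhoff's original argument [Bi, BN] then reduces to the short lemma of §2, which we prove in full.

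Apart from lifting to covering spaces, parts (a) and (b) use only a hyperbolic metric on $\Sigma$ and the translation number of a circle homeomorphism. Part (c) also uses the fixed point index.

Theorem 1 contains [B, Theorems 1.3–1.5] and their non-contractible versions. It gives all large periods rather than all large primes, with an explicit threshold in (a). Section 4 proves the two remaining theorems of [B]. We do not reprove the homological count of degenerate fixed points in [ABF1].

## 2. A half-plane lemma

Let $H=\{z\in\mathbb C:\operatorname{Im}z\ge0\}$, and call $\operatorname{Im}z$ the *height* of $z$. The translation and the invariant arc below are Birkhoff's idea. The deformation of chords is Hopf's [H]; see also [BN].

**Lemma.** *Let $G$ be a homeomorphism of $H$ that preserves Lebesgue measure and the line $\mathbb R$, with $G(z+1)=G(z)+1$. Suppose that, for some $A,c>0$,*

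$$G(x)>x\quad(x\in\mathbb R),\qquad \operatorname{Re}\,(G(z)-z)\le-c\quad(\operatorname{Im}z\ge A).$$

*Then $G$ has a fixed point.*

**Proof.** Suppose not. By periodicity, compactness and the second inequality, there is $\varepsilon>0$ with $|G(z)-z|>\varepsilon$ on $H$. Since $G$ induces a homeomorphism of the cylinder $H/\mathbb Z$, the height of $G(z)$ tends to infinity if and only if that of $z$ does.

Let $\alpha$ be the continuous argument of $G(z)-z$ that equals $0$ on $\mathbb R$. Then $\alpha'=\alpha\circ G^{-1}+\pi$ is a continuous argument of $G^{-1}(z)-z$, equal to $\pi$ on $\mathbb R$.

*Claim. Each of $\alpha$ and $\alpha'$ takes values in $(-\pi/2,3\pi/2)$ at points of arbitrarily large height.*

The claim gives a point of $U=\{\operatorname{Im}z\ge A\}$ where $\alpha>-\pi/2$, and a point of $U$ where $\alpha<\pi/2$. But $U$ is connected and $\cos\alpha<0$ on $U$, so $\alpha(U)$ is an interval disjoint from $[-\pi/2,\pi/2]$. This is a contradiction.

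To prove the claim, let $(K,\kappa)$ be $(G,\alpha)$ or $(G^{-1},\alpha')$, and put $h=K+i\varepsilon$. Since $|K(z)-z|>\varepsilon$, the function $h(z)-z$ has a continuous argument $\beta$ with $|\beta-\kappa|<\pi/2$. On $\mathbb R$ we have $0<\beta<\pi$. It suffices to find arbitrarily high points where $\beta\in[0,\pi]$.

*An arc that climbs.* The map $h$ is injective, and $H\setminus h(H)$ is the strip $B=\{0\le\operatorname{Im}z<\varepsilon\}$. Hence the sets $h^n(B)$, $n\ge0$, are pairwise disjoint. Each has area $\varepsilon$ in $H/\mathbb Z$. So, given $M>\varepsilon$, some point $b\in B$ has an iterate of height greater than $M$. By the intermediate value theorem, $b$ lies on the segment from $x$ to $h(x)$ for some $x\in\mathbb R$. Define

$$\sigma(n+s)=h^n\big((1-s)x+s\,h(x)\big),\qquad n=0,1,2,\dots,\quad 0\le s<1.$$

This path is continuous and satisfies $\sigma(t+1)=h(\sigma(t))$. It is injective because the sets $h^n(B)$ are disjoint. Let $T>1$ be the first time at which it has height $M$.

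*Its chords.* The chord $\sigma(t)-\sigma(s)$ does not vanish on the convex set $\{(s,t):0\le s<t\}$. It therefore has a continuous argument $\Theta(s,t)$ with $\Theta(0,1)=\beta(x)\in(0,\pi)$. By uniqueness of continuous arguments,

$$\Theta(s,s+1)=\beta(\sigma(s))\qquad(s\ge0).$$

Move $(s,t)$ along straight segments from $(0,1)$ to $(0,T)$, and then to $(T-1,T)$. The chord stays in $H$, because $\sigma(0)$ is a lowest and $\sigma(T)$ a highest point of $\sigma([0,T])$. Thus $\Theta$ stays in $[0,\pi]$, and $\beta(z)\in[0,\pi]$ at $z=\sigma(T-1)$. Since $K(z)$ has height $M-\varepsilon$, the height of $z$ tends to infinity with $M$. ∎

## 3. Proof of Theorem 1

Let $x$ be a fixed point of $\phi$. For part (a) alone, one may read $\gamma=\mathrm{id}$ throughout.

### 3.1. Polar coordinates

Choose a hyperbolic metric and write $\Sigma=\mathbb D/\Gamma$. Here $\mathbb D$ is the Poincaré disc, oriented compatibly with $\omega$, and $0$ lies over $x$. Lift the isotopy to $(f_t)$ with $f_0=\mathrm{id}$, and put $f=f_1$.

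The maps $f_t$ commute with $\Gamma$. By compactness of $\Sigma$, they move points a uniformly bounded hyperbolic distance. Hence the isotopy extends continuously to $\overline{\mathbb D}$, by the identity on $\partial\mathbb D$.

Let $\gamma\in\Gamma$ satisfy $\gamma(0)=f(0)$. Thus $\gamma=\mathrm{id}$ exactly when $x$ is contractible. Put $F=\gamma^{-1}f$. This lift of $\phi$ fixes $0$. It also fixes a point of $\partial\mathbb D$, since $\gamma$ is the identity or a hyperbolic translation.

Use polar coordinates $re^{2\pi i\theta}$, with $(\theta,r)$ in the strip $S=\mathbb R\times[0,1]$. In these coordinates $F$ extends continuously to $r=0$ by the action of $DF(0)$ on rays. So $F$ lifts to a homeomorphism $\hat F$ of $S$ that commutes with $\tau(\theta,r)=(\theta+1,r)$ and is increasing on both boundary lines. **We take the lift that has a fixed point on the line $r=1$.**

Write $\hat F(\theta,0)=(k(\theta),0)$, and let

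$$\rho=\lim_{n\to\infty}\frac{k^n(\theta)-\theta}{n}$$

be the translation number of $k$. This limit exists, is independent of $\theta$, and depends continuously on $k$ [KH, §11.1].

### 3.2. The periodic points

**Proposition.** *If $q$ is an integer with $q|\rho|>1$, then $\phi$ has a point of minimal period $q$ in the class $[x]^q$.*

**Proof.** Replacing $\theta$ by $-\theta$ if necessary, assume $\rho>0$. Put $G=\tau^{-1}\hat F^q$.

*The twist.* On $r=0$, the map $G$ moves every point to the right. Indeed, $k^q(\theta)\le\theta+1$ would give $k^{nq}(\theta)\le\theta+n$ for all $n\ge1$, and so $q\rho\le1$.

On $r=1$, the map $\hat F^q$ is increasing and fixes a coset of $\mathbb Z$ pointwise, so it moves every point by less than $1$. Thus $G$ moves every point of this line to the left. By compactness, $G$ decreases $\theta$ by at least some $c>0$ whenever $r$ is close enough to $1$.

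*The area coordinate.* Write the lifted area measure as $w(\theta,r)\,d\theta\,dr$. The density $w$ is smooth and $1$-periodic in $\theta$. Since $\Sigma$ is compact, it lies between two positive multiples of the hyperbolic density $r/(1-r^2)^2$, whose integral over $[0,1)$ diverges. Hence

$$(\theta,r)\longmapsto\theta+i\int_0^r w(\theta,s)\,ds$$

is a homeomorphism from $\mathbb R\times[0,1)$ onto $H$, and large height corresponds to $r$ close to $1$. Its Jacobian is $w$, so it carries the invariant area to Lebesgue measure. It leaves $\theta$ unchanged.

In this coordinate $G$ satisfies the hypotheses of the Lemma. We obtain $z\in S$ with

$$\hat F^q(z)=\tau(z).$$

The point $z$ lies on neither boundary line, so it represents a point $p\in\mathbb D\setminus\{0\}$. We have $F^q(p)=p$, that is, $f^q(p)=\gamma^q(p)$. The image $y\in\Sigma$ of $p$ is therefore fixed by $\phi^q$, and its $q$-step loop lies in the class $[x]^q$.

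*The period is minimal.* Let $d$ be the minimal period of $y$, and write $q=md$. Then $f^d(p)=\delta(p)$ for some $\delta\in\Gamma$. Since $\Gamma$ commutes with $f$ and acts freely, $\delta^m=(\gamma^d)^m$.

Roots in $\Gamma$ are unique, because the $m$-th power of a hyperbolic translation has the same oriented axis and $m$ times the length. So $\delta=\gamma^d$ and $F^d(p)=p$. As $p\ne0$, this gives $\hat F^d(z)=\tau^j(z)$ for some integer $j$. Then $mj=1$, so $m=1$. ∎

### 3.3. Proof of (a)

It remains to check the standard fact that $\Delta(x)=2\rho$ when $x$ is contractible. Put $c_t=f_t(0)$, so that $c_0=c_1=0$, and let

$$M_t(z)=\frac{z-c_t}{1-\bar c_tz},\qquad F_t=M_t\circ f_t.$$

The isotopy $(F_t)$ joins the identity to $F$ and fixes $0$. Lift it to an isotopy $(\hat F_t)$ of $S$ that starts at the identity.

For $|z|=1$ we have $F_t(z)=zu/\bar u$, where $u=1-c_t\bar z$ has positive real part. So on $r=1$ the map $\hat F_t$ changes $\theta$ by $(\operatorname{Arg}u)/\pi$, with the principal argument. This vanishes at $t=1$, and hence $\hat F_1=\hat F$.

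Compute $\Phi(t)$ in the coordinate frame of $\mathbb D$, rescaled to be symplectic. Since $M_t'(c_t)>0$, the matrices $\Phi(t)$ and $DF_t(0)$ differ by a positive factor, so they act in the same way on rays.

Let $\rho_t$ be the translation number of $\hat F_t$ on $r=0$. It is continuous in $t$, and $\rho_0=0$. Modulo $1$, it equals $\nu/2\pi$, $0$ or $1/2$ in the three cases of (1). Therefore $\eta(t)=2\pi\rho_t$ and $\Delta(x)=2\rho$. The Proposition gives (a). ∎

### 3.4. Proof of (b)

The map $DF(0)$ is conjugate to $D\phi(x)$, so it fixes no ray. Thus the periodic function $k(\theta)-\theta$ has constant sign and is bounded away from $0$. Hence $\rho\ne0$, and the Proposition applies. ∎

### 3.5. Proof of (c)

A non-degenerate fixed point $y$ has index

$$\operatorname{sign}\det(I-D\phi(y))=\operatorname{sign}\,(2-\operatorname{tr}D\phi(y)).$$

A matrix in $SL_2(\mathbb R)$ with a positive eigenvalue has trace at least $2$. So (b) applies to every fixed point of index $+1$.

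By the Lefschetz–Hopf theorem, the indices add up to $2-2g$. If there are more than $2g-2$ fixed points, they cannot all have index $-1$. This proves the first assertion.

For the second, we use homotopy invariance of the index [J, Chapter I]: if $C$ is an open and closed subset of $\{(y,t):\phi_t(y)=y\}$, then the index of $\phi_t$ on the slice $C_t$ is independent of $t$.

Let $C$ consist of the pairs $(y,t)$ whose loop $(\phi_s(y))_{0\le s\le t}$ lies in the non-trivial class $[x]$. Then $C_0$ is empty, so the indices of the fixed points of $\phi$ in the class $[x]$ add up to $0$. This class contains $x$, so it contains a fixed point of index $+1$. Apply (b) to that point. ∎

## 4. Sharpness of the bound $2g-2$

Theorem 1 did not use Batoréo's model flow. For completeness, we obtain such a flow from the classical slit construction for translation surfaces (see [MT]). That translation flows give examples with finitely many periodic points is well known [L2, §1].

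Write $\Sigma$ as a connected sum of $g$ tori. Identify $H^1(\Sigma;\mathbb R)$ with $\mathbb R^{2g}$ by integrating over their standard curves $a_1,b_1,\dots,a_g,b_g$. The *flux* of the flow of a symplectic vector field $X$, over the time interval $[0,1]$, is $[\iota_X\omega]$.

**Theorem 2** ([B, Theorem 1.1]). *Suppose that $u_j\ne0$ and $v_j/u_j\notin\mathbb Q$ for $j=1,\dots,g$. Then $(\Sigma,\omega)$ has a symplectic flow with flux $(u_1,v_1,\dots,u_g,v_g)$ that has exactly $2g-2$ fixed points, all hyperbolic, and no other periodic orbits.*

**Proof.** On $T_j=\mathbb R^2/\mathbb Z^2$ use the local complex coordinate $Z=(v_j+iu_j)(x+iy)$, defined up to translation. Then $\operatorname{Im}dZ=u_j\,dx+v_j\,dy$. By irrationality, no line $\operatorname{Im}Z=\mathrm{const}$ closes up in $T_j$.

For each $j<g$, cut one slit in $T_j$ and a partner slit in $T_{j+1}$, along such lines. Take all the slits of the same small $Z$-length, pairwise disjoint, and disjoint from the standard curves. Glue the upper bank of each slit to the lower bank of its partner by a translation. The result is the connected sum of the tori.

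The ends of the slits give $2g-2$ points of cone angle $4\pi$. At each of them take the chart $\zeta$ with $\zeta^2=Z-Z_0$, where $Z_0$ is the coordinate of the endpoint. Identify the resulting smooth surface with $\Sigma$, respecting the standard curves.

The forms $\operatorname{Im}dZ$ fit together into a smooth closed form $\lambda$ with the prescribed periods. It vanishes only at the cone points, where $\lambda=d\operatorname{Im}(\zeta^2)$. Define $X$ by $\iota_X\omega=\lambda$. Its flow is symplectic and has the required flux, and its fixed points are $2g-2$ hyperbolic saddles.

Each open seam is an orbit joining two saddles. Every other non-constant orbit therefore misses the seams and stays in one line $\operatorname{Im}Z=\mathrm{const}$ of one torus. So it is not periodic. ∎

The computation in [B, Theorem 1.2] now follows as it does there. The time-one map of this flow has exactly $2g-2$ fixed points. They are constant hyperbolic orbits, so they have Conley–Zehnder index $0$, and the Floer–Novikov differential vanishes. The homology depends only on the flux [LO, Theorem 4.3]. For every non-degenerate $\phi$ with this flux, it therefore has rank $2g-2$ in degree $0$ and vanishes in all other degrees. Nothing above depends on this computation.
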